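\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\Span}{span}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\epsi}{\varepsilon}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Brooks-type theorems for the dimension of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has dimension at most $d$ if its vertices can be mapped to distinct points of $\R^d$ so that every edge has length $1$.
Frankl, Kupavskii and Swanepoel [J.~Combin.\ Theory Ser.~A \textbf{171} (2020) 105146] proved for $d>3$ that this holds if the maximum degree is at most $d$, or if there are fewer than $\binom{d+2}{2}$ edges.
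We show that $K_{d+2}$ is the only obstruction when the maximum degree is $d+1$ and $d$ is large, and also when there are fewer than $\binom{d+3}{2}-6$ edges and $d\ge 6$. Both bounds are best possible.
For large $d$ we answer their question on embeddings into the sphere of radius $1/\sqrt2$.
We also prove that a graph with large maximum degree $\Delta$ and clique number $\omega$ has dimension at most $(1-\epsi)(\Delta+1)+\epsi\omega$, where $\epsi>0$ is an absolute constant.
\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{realization} of a finite graph $G$ in a set $X\subseteq\R^d$ is an injective map $V(G)\to X$ under which adjacent vertices are at distance $1$. (Non-adjacent vertices may be at any positive distance.)
Write $\Sph^{d-1}$ for the sphere of radius $1/\sqrt2$ about the origin of $\R^d$.
The \emph{dimension} $\dim G$ is the least $d$ such that $G$ has a realization in $\R^d$, and the \emph{spherical dimension} $\dim_S G$ is the least $d$ such that it has one on $\Sph^{d-1}$.
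\end{definition}

The study of $\dim G$ goes back to Erd\H{o}s, Harary and Tutte \cite{EHT65}.
For graphs of maximum degree $\Delta$, Erd\H{o}s and Simonovits \cite{ES80} obtained $\dim_S G\le\Delta+2$.
Frankl, Kupavskii and Swanepoel \cite{FKS20} proved that $\dim_S G\le\Delta+1$, and that $\dim G\le\Delta$ unless $\Delta=3$ and $G$ contains $K_{3,3}$. To our knowledge these are the best general bounds so far.
They also asked \cite[Problem~1]{FKS20} whether, for $d>3$, $K_{d+1}$ is the only obstruction to realizing a graph of maximum degree $d$ on $\Sph^{d-1}$.
For large $d$, our first theorem improves their Euclidean bound and answers the question in a stronger form.

\begin{theorem}\label{degree}
Let $d$ be sufficiently large and let $G$ have maximum degree at most $d+1$. Then $G$ is realizable in $\R^d$ if and only if it does not contain $K_{d+2}$. It is realizable on $\Sph^{d-1}$ if and only if it contains neither $K_{d+1}$ nor $K_{d+2}-K_3$.
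\end{theorem}

Note that $K_{d+2}-K_3$ cannot occur in a graph of maximum degree $d$.
Our second theorem shows that the gain grows linearly as the clique number drops.

\begin{theorem}\label{reed}
There is an $\epsi>0$ such that every graph $G$ with sufficiently large maximum degree $\Delta$ and clique number $\omega$ satisfies
\[\dim G\le\dim_S G\le(1-\epsi)(\Delta+1)+\epsi\omega.\]
If $\omega\ge\Delta-\Delta^{1/100}$, then $\dim_S G\le\lfloor(\Delta+1+\omega)/2\rfloor$, and this bound is attained for all such $\Delta$ and $\omega$.
\end{theorem}

Both results rest on the fact that spherical realizability is a local property when the dimension is close to the maximum degree.

\begin{theorem}\label{local}
Let $\Delta$ be sufficiently large and $d\ge\Delta-\Delta^{1/100}$. A graph of maximum degree at most $\Delta$ is realizable on $\Sph^{d-1}$ if and only if the subgraph induced by each closed neighbourhood is.
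\end{theorem}

These statements are modelled on results about the chromatic number $\chi$: Brooks' theorem, its strengthenings by Reed \cite{Ree98,Ree99}, and the description by Molloy and Reed \cite{MR14} of the obstructions to colouring with nearly $\Delta$ colours.
The colouring results do not transfer directly, since a realization has to be injective. In terms of $\chi$ alone the best bound is $\dim_S G\le2\chi(G)$, with equality for $K_{3,\dots,3}$.

We next consider the number of edges. Settling a question from \cite{ES80}, Frankl, Kupavskii and Swanepoel \cite{FKS20} showed that for $d>3$ a graph that is not realizable in $\R^d$ has at least $\binom{d+2}{2}$ edges. We determine how many edges are needed once $K_{d+2}$ is excluded.

\begin{theorem}\label{edges}
Let $d\ge6$. A graph with fewer than $\binom{d+3}{2}-6=\binom{d+2}{2}+d-4$ edges is realizable in $\R^d$ if and only if it does not contain $K_{d+2}$.
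\end{theorem}

In particular, up to isolated vertices, $K_{d+2}$ is the only extremal graph in the problem of Erd\H{o}s and Simonovits.
For $d=3,4,5$ the statement of Theorem~\ref{edges} is due to House \cite{Hou13} and to Chaffee and Noble \cite{CN16,CN17}.
A single graph shows that neither the degree in Theorem~\ref{degree} nor the number of edges in Theorem~\ref{edges} can be increased (Proposition~\ref{sharp}).

The thresholds that our proofs give in Theorems~\ref{degree}--\ref{local} are very large, and we do not compute them. The question from \cite{FKS20} remains open for small $d$.

\section{Clique number}

Two points of $\Sph^{d-1}$ are at distance $1$ exactly when they are orthogonal. We construct realizations step by step, and identify a vertex that has been \emph{placed} with its image. To keep vertices distinct we use \emph{generic rotations}: a random orthogonal map that fixes a subspace $F$ of codimension at least $2$ pointwise almost surely moves a given point outside $F$ off any given finite set.

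The next two lemmas are standard; versions of both appear in \cite[Section~3]{FKS20}.

\begin{lemma}\label{greedy}
A realization of $G-x$ on $\Sph^{d-1}$ extends to $G$ if the neighbours of $x$ span a subspace of dimension at most $d-2$. In particular, $\dim_S G\le k+2$ if every subgraph of $G$ has a vertex of degree at most $k$.
\end{lemma}

\begin{proof}
Infinitely many points of $\Sph^{d-1}$ are orthogonal to that subspace.
\end{proof}

\begin{lemma}\label{matching}
If $G$ has $n$ vertices and its complement has a matching with $k$ edges, then $\dim_S G\le n-k$. A graph on at most $d+2$ vertices that contains neither $K_{d+1}$ nor $K_{d+2}-K_3$ is realizable on $\Sph^{d-1}$.
\end{lemma}

\begin{proof}
Give each matched pair and each unmatched vertex its own coordinate axis. The second statement follows, because pairwise intersecting edges form a star or a triangle.
\end{proof}

A graph of maximum degree at most $\Delta$ can be enlarged to a $\Delta$-regular graph by repeatedly taking two copies and joining the two copies of each vertex of degree less than $\Delta$. We call this \emph{doubling}. The new edges lie in no triangle.

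We need two probabilistic tools. The first is the Chernoff bound: if $S$ is a sum of independent, or negatively associated, variables with values in $[0,b]$, and $\E S\le\mu$, then
\begin{equation}\label{chernoff}
\Pr(|S-\E S|\ge\delta\mu)\le2\exp(-\delta^2\mu/(3b))\qquad(0<\delta\le1).
\end{equation}
If balls are thrown independently into bins, and $S_j$ is a non-decreasing function of the set of balls in bin $j$, then the $S_j$ are negatively associated. See \cite{DR98} for these facts.
The second tool is the following consequence of the Lov\'asz Local Lemma (see \cite{MR02}). Let $\Delta$ be large, and make independent random choices at the vertices of a $\Delta$-regular graph. Attach to each vertex at most four bad events, each of probability at most $\Delta^{-5}$ and determined by the choices within distance $2$ of that vertex. Then some outcome avoids all bad events.

The next proof adapts the argument of Molloy and Reed for colouring graphs with sparse neighbourhoods \cite[Chapter~10]{MR02}. Colours become orthogonal circles, as in the Lenz construction, and monochromatic pairs become triples.

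\begin{lemma}\label{sparse}
Let $\Delta$ be sufficiently large and $\zeta\ge\Delta^{1/200}$. If $G$ has maximum degree at most $\Delta$ and every neighbourhood contains at most $\binom\Delta2-\zeta\Delta$ edges, then $\dim_S G\le\Delta-e^{-18}\zeta$.
\end{lemma}

\begin{proof}
By doubling we may assume that $G$ is $\Delta$-regular. Colour the vertices independently and uniformly with $q=\lfloor\Delta/4\rfloor$ colours. Fix a vertex $v$, and let $\mathcal T$ be the family of triples in $N(v)$ that are not triangles. Then $|\mathcal T|\ge\zeta\Delta(\Delta-2)/3$, so $\mu:=|\mathcal T|/q^2\ge5\zeta$.
Call a colour $j$ \emph{good for $v$} if some $T\in\mathcal T$ is coloured $j$ and no other vertex of $N(v)\cup N(T)$ is. Such a $T$ is unique, so the expected number of good colours is at least $\mu(1-1/q)^{4\Delta}\ge e^{-17}\mu$.

Let $A$ count the colours $j$ for which some $T\in\mathcal T$ is coloured $j$. Let $B$ count those for which some $T\in\mathcal T$ and a further vertex of $N(v)\cup N(T)$ are coloured $j$. The number of good colours is $A-B$. Each of $A$ and $B$ is a sum of negatively associated indicators and has mean at most $\mu$. By \eqref{chernoff} with $\delta=e^{-17}/3$, we have $A-B\ge\delta\mu\ge e^{-17}\zeta$ with probability at least $1-\Delta^{-5}$. By the Local Lemma there is a colouring in which this holds for all $v$.

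Let $d=\lfloor\Delta-e^{-18}\zeta\rfloor$. Since $\zeta\le\Delta/2$, we have $2q\le d$, so we can assign pairwise orthogonal great circles of $\Sph^{d-1}$ to the colours. Place each monochromatic component that is a path on at most three vertices on the circle of its colour, using disjoint inscribed squares for different components. Each colour that is good for $v$ now gives three neighbours of $v$ on one great circle. Hence, however we continue, the placed neighbours of $v$ span at most $\Delta-e^{-17}\zeta\le d-2$ dimensions. Lemma~\ref{greedy} places the remaining vertices.
\end{proof}

For dense neighbourhoods we use a matching in the complement, an idea taken from Reed \cite{Ree98}. From now on $\epsi=e^{-18}/1000$.

\begin{proposition}\label{gap}
Let $\Delta$ be sufficiently large and $g\ge\Delta^{1/100}$. If $G$ has maximum degree at most $\Delta$ and clique number at most $\Delta-g$, then $\dim_S G\le\Delta-\epsi g$.
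\end{proposition}

\begin{proof}
Put $\zeta=g/1000$, $d=\lfloor\Delta-\epsi g\rfloor$ and $s=\Delta-d+2$, so that $s\le\zeta\le\Delta/1000$. Let $G$ be a counterexample with the fewest vertices. By Lemma~\ref{sparse}, some $N(v)$ contains more than $\binom\Delta2-\zeta\Delta$ edges. Pad $G[N(v)]$ with isolated vertices until it has $\Delta$ vertices, and let $D$ be the set of vertices with at most $\Delta/10$ non-neighbours in the padded graph. Then $D\subseteq N(v)$ and $|D|\ge\Delta-20\zeta$, and each vertex of $D$ has at most $\Delta/8$ neighbours outside $D$.

A maximal matching in the complement of $G[D]$ leaves a clique uncovered, so it covers at least $g-20\zeta\ge4s$ vertices. Fix $2s$ of its pairs. For each pair, at most $\Delta/5$ other vertices of $D$ fail to be adjacent to both members. Let $R$ be the set of unpaired vertices of $D$ that are adjacent to both members of at least $s$ pairs. Then $|R|\ge|D|-4s-2\Delta/5\ge\Delta/2$.

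Realize $G-D$ on $\Sph^{d-1}$. Place the pairs one after another as antipodal points, which is possible since each pair has at most $\Delta/4+4s\le d-2$ placed neighbours. Next place the rest of $D\setminus R$. Each of these vertices has at least $s$ neighbours in $R$, hence at most $\Delta-s=d-2$ placed neighbours. Finally, each vertex of $R$ has $s$ antipodal pairs among its neighbours, so Lemma~\ref{greedy} applies to it as well. Thus $G$ is not a counterexample.
\end{proof}

\section{Closed neighbourhoods}

Proposition~\ref{gap} leaves the very large cliques to be dealt with. Lemma~\ref{greedy} places all but the last few vertices of such a clique. We arrange in advance that enough outside neighbours of these last vertices lie in the span of earlier vertices of the clique, so that they impose no new condition. The earlier vertices are chosen with the following theorem of Haxell.

\begin{lemma}[\cite{Hax01}]\label{haxell}
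Given disjoint sets of $2\tau$ vertices each in a graph of maximum degree at most $\tau$, there is an independent set consisting of one vertex from each of them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that all closed neighbourhoods of $G$ are realizable on $\Sph^{d-1}$. Increasing $\Delta$ if necessary, assume that $d\le\Delta$. Doubling only adds pendant vertices to closed neighbourhoods, so we may also assume that $G$ is $\Delta$-regular. Put
\[s=\Delta-d+2,\qquad L=\lceil\Delta^{1/60}\rceil,\qquad\tau=L^8.\]
Then $2\le s=o(L)$ and $\tau^7=o(\Delta)$.

\smallskip
\textbf{Step 1:} \emph{Clusters.}
Take a maximal family of disjoint cliques $Q_i$ of size $\Delta+1-\tau$. For each $i$ start with $U_i=D_i=Q_i$. As long as some $u\notin D_i$ has fewer than $\tau^2$ non-neighbours in $U_i$, add $u$ to $D_i$ and delete these non-neighbours from $U_i$ (but not from $D_i$). There are at most $\tau$ such steps. Indeed, after $\tau+1$ steps $U_i$ would still be non-empty, and its vertices would have $\tau+1$ neighbours outside $Q_i$. At the end:
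\begin{itemize}
\item each vertex of $U_i$ is adjacent to all other vertices of $D_i$;
\item $|U_i|\ge\Delta+1-\tau^3$ and $|D_i\setminus U_i|\le\tau^3$;
\item each vertex outside $D_i$ has at least $\tau^2$ non-neighbours in $U_i$.
\end{itemize}
A vertex of $D_i$ has more than $\Delta/2$ neighbours in $Q_i$, so the \emph{clusters} $D_i$ are disjoint. The \emph{outer neighbours} of a vertex of $D_i$ are its neighbours outside $D_i$. There are at most $\tau^3$ of them, and for a vertex of $U_i$ there are exactly $e_i:=\Delta+1-|D_i|\le\tau$.

Each $D_i$ lies in a closed neighbourhood, so we can fix a realization of $G[D_i]$ on $\Sph^{d-1}$, called its \emph{model}. Let $U=\bigcup U_i$, and let $W$ be the set of vertices in no cluster. The clique number of $G[W]$ is at most $\Delta-\tau$. For $y\in W$ let $h(y)=|N(y)\cap U|$.

\smallskip
\textbf{Step 2:} \emph{The last vertices of each cluster.}
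Put each vertex of $U$ into a set $R$ with probability $L/\Delta$, and let each vertex of $R\cap U_i$ \emph{select} a uniformly random set of $\min(s,e_i)$ of its outer neighbours. All choices are independent. Let $Y_i$ be the set of vertices selected by $R\cap U_i$, let $Y=\bigcup Y_i$, and let
\[Z=\{y\in W : y\in Y_i\text{ for some $i$ with }h(y)\le L^4e_i\}.\]
We claim that there is an outcome in which
\begin{enumerate}
\item every vertex has at most $2L$ neighbours in $R$;
\item every vertex has at most $L^6$ neighbours in $Z$;
\item $|U_i\cap Y|\le2L\tau$ for every $i$;
\item $|(U_i\cap R)\setminus Y|\ge s$ for every $i$.
\end{enumerate}
The quantity in 1 has mean at most $L$. If $h(y)\le L^4e_i$, then a given neighbour of $y$ in $U_i$ selects $y$ with probability at most $Ls/(\Delta e_i)\le L^5s/(\Delta h(y))$. So the number of selections of this kind that fall in a given neighbourhood has mean at most $L^5s\le L^6/2$. The number of all selections that fall in $U_i$ has mean at most $|U_i|\tau L/\Delta\le L\tau$. Both numbers are sums of independent variables in $[0,s]$, and they bound the quantities in 2 and 3. Finally, $U_i\cap Y$ is determined by the choices outside $U_i$. Given such choices satisfying 3 for this $i$, the quantity in 4 is binomial with mean at least $L/2\ge 2s$. By \eqref{chernoff}, each condition fails for a given vertex or a given $i$ with probability at most $\Delta^{-5}$. Attaching the events for $i$ to a vertex of $U_i$, we obtain the claim from the Local Lemma.

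By 1, we have $|Y_i|\le(2L+1)s\le L^2$, and each vertex lies in at most $2L$ of the sets $Y_i$. Choose $R_i\subseteq(U_i\cap R)\setminus Y$ with $|R_i|=s$. The \emph{core} of $D_i$ is $C_i=(D_i\setminus U_i)\cup(U_i\cap Y)$. It has at most $2\tau^3$ vertices and sends at most $2\tau^6$ edges out of $D_i$. A \emph{piece} is a core or a single vertex of $W$. Every vertex of $Y$ lies in a piece.

\smallskip
\textbf{Step 3:} \emph{The vertices that will span $Y_i$.}
For each $i$ and each piece $B$ meeting $Y_i$ we choose a set $X(i,B)\subseteq U_i\setminus(C_i\cup R_i)$ of $|B\cap Y_i|+2$ vertices with no neighbour in $B$. We require these sets to be disjoint, and their union $X$ to have two properties:
\begin{itemize}
\item no edge joins vertices of $X$ in different clusters;
\item each $y\in W$ has at most $\lceil h(y)/2\rceil$ neighbours in $X$.
\end{itemize}
At most $3L^2$ vertices are to be chosen in $U_i$. Whether $B$ is a single vertex or a core, at least $\tau^2$ vertices of $U_i$ have no neighbour in $B$. So each vertex to be chosen has at least $\tau^2-2L\tau-s\ge6L^2\tau$ candidates, and we can give them disjoint lists of $2\tau$ candidates each. Form an auxiliary graph on $U$ from the edges of $G$ between different $U_i$ and, for each $y\in W$, from $\lfloor h(y)/2\rfloor$ disjoint pairs in $N(y)\cap U$. Its maximum degree is at most $\tau$, so Lemma~\ref{haxell} gives $X$.

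Let $T(i,B)$ consist of $C_i$, of $Y_i\setminus B$, and of those outer neighbours of $X(i,B)$ that lie in pieces. Then $T(i,B)\cap B=\emptyset$ and $|T(i,B)|\le3\tau^3$. Call two vertices \emph{linked} if, for some $i$ and $B$, one is in $B\cap Y_i$ and the other is in $T(i,B)$.

\smallskip
\textbf{Step 4:} \emph{Placing the pieces.}
We place all pieces on $\Sph^{d-1}$ so that adjacent or linked vertices are orthogonal, and each core has the same inner products as in its model.

We begin with $Z$ and $W\setminus Y$. Draw arrows from each $y\in Z$ to its neighbours in $Z$, and to the vertices of $T(i,y)\cap Z$ for all $i$ with $y\in Y_i$. Since $|X(i,y)|=3$, at most $L^6+2L(L^2+3L^6)\le7L^7$ arrows leave $y$. So every subgraph of the graph of adjacent or linked pairs in $Z$ has a vertex of degree at most $14L^7$. By Lemma~\ref{greedy} this graph has spherical dimension at most $15L^7$. By Proposition~\ref{gap},
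\[\dim_S G[W\setminus Y]\le\Delta-\epsi\tau\le d-15L^7.\]
We realize these two graphs in orthogonal subspaces.

Next we place the vertices $y\in(W\cap Y)\setminus Z$ one at a time. For each $i$ with $y\in Y_i$ we have $1\le e_i<h(y)/L^4$ and $|T(i,y)\cap W|\le L^2+3e_i\le4h(y)/L^2$. So these sets contain at most $8h(y)/L$ vertices of $W$ in total. If any other $y'\in W$ is linked to $y$, then $y$ has a neighbour in some $X(j,y')$, so there are at most $\lceil h(y)/2\rceil$ such $y'$. The number of vertices of $W$ adjacent or linked to $y$ is therefore at most
\[\Delta-h(y)+8h(y)/L+\lceil h(y)/2\rceil\le\Delta-h(y)/3\le d-2,\]
and $y$ can be placed.

Finally we place the cores one at a time. At most $2\tau^6$ vertices of other pieces are adjacent to $C_j$. The core $C_j$ meets at most $4L\tau^3$ sets $Y_i$, so the sets $T(i,C_j)$ have at most $12L\tau^6$ vertices in total. If some $T(i,B)$ meets $C_j$, then $i=j$ or an edge joins $C_j$ to $U_i$. This allows at most $2\tau^6+1$ values of $i$, each with $|Y_i|\le L^2$. Altogether at most $\tau^7$ vertices of other pieces are adjacent or linked to $C_j$. Map $C_j$ from its model by a linear isometry into the orthogonal complement of those already placed, and rotate it generically there.

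\smallskip
\textbf{Step 5:} \emph{Placing $X$.}
We treat the sets $X(i,B)$ in turn. Let $N$ be the union of $T(i,B)$ and the sets $X(i,B')$ placed earlier. It contains all placed neighbours of $X(i,B)$, and we shall place $X(i,B)$ orthogonally to $N$. The set $B\cap Y_i$ is orthogonal to $T(i,B)$ by Step~4, and to the earlier $X(i,B')$ because $B\cap Y_i\subseteq T(i,B')$. As $|N|=o(d)$, there is a subspace $F$ of dimension $|X(i,B)|\ge3$ with $B\cap Y_i\subseteq F\subseteq N^\perp$. Place $X(i,B)$ on $\Sph^{d-1}$ as a generic orthogonal basis of $F$. When this step is complete,
\begin{equation}\label{span}
Y_i\subseteq\Span(X\cap U_i)\quad\text{for every }i.
\end{equation}

\smallskip
\textbf{Step 6:} \emph{Completing the clusters.}
We treat the clusters in turn. An unplaced vertex of $U_i\setminus R_i$ has the $s$ unplaced neighbours $R_i$, so it can be placed by Lemma~\ref{greedy}. Only $R_i$ remains.

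If $e_i\ge s$, then by \eqref{span} each vertex of $R_i$ has $s$ neighbours that lie in the span of its other placed neighbours. So Lemma~\ref{greedy} applies again.

If $e_i<s$, then all outer neighbours of $R_i$ are in $Y_i$. By \eqref{span} it suffices to place $R_i$ as pairwise orthogonal points orthogonal to $D_i\setminus R_i$. The model shows that $\dim\Span C_i+|D_i\setminus C_i|\le d$. Hence the orthogonal complement of $D_i\setminus R_i$ has dimension at least $s\ge2$, and we take $s$ pairwise orthogonal points of $\Sph^{d-1}$ in it, rotated generically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reed}]
If $\omega<\Delta-\Delta^{1/100}$, apply Proposition~\ref{gap} with $g=\Delta-\omega$. Otherwise let $d=\lfloor(\Delta+1+\omega)/2\rfloor\ge\omega$. In the complement of a closed neighbourhood with $n\le\Delta+1$ vertices, a maximal matching has at least $(n-\omega)/2$ edges. So Lemma~\ref{matching} and Theorem~\ref{local} give $\dim_S G\le d$, which also implies the first bound.

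For equality, take the complete $\omega$-partite graph on $\Delta+1$ vertices with parts of size at most $3$, at most one of them of size $2$. Its parts span pairwise orthogonal subspaces, and each of the $\lfloor(\Delta+1-\omega)/2\rfloor$ parts of size $3$ needs two dimensions.
\end{proof}

\section{Maximum degree}

To realize $K_{d+1}$ we let one of its vertices leave the sphere, as is done in \cite{FKS20}.

\begin{lemma}\label{apex}
Let $d\ge3$, let $x_1,\dots,x_d\in\Sph^{d-1}$ be pairwise orthogonal with sum $\sigma$, and let $t=(1\pm\sqrt{d+1})/d$. Then $|t\sigma|^2=\frac12+t$, and $t\sigma$ is at distance $1$ from every $p\in\Sph^{d-1}$ with $p\cdot\sigma=\frac12$. These points $p$ include $x_1,\dots,x_d$ and $\frac13(2x_1+2x_2-x_3)$.
\end{lemma}

\begin{proof}
This follows from $|\sigma|^2=d/2$ and $dt^2=1+2t$.
\end{proof}

Call a realization in $\R^d$ \emph{$\gamma$-close} if $\bigl||x|^2-\frac12\bigr|\le\gamma$ for every vertex $x$.

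\begin{proposition}\label{close}
Let $d$ be sufficiently large. If $G$ has maximum degree at most $d+1$ and does not contain $K_{d+2}-K_3$, then it has a $(2/\sqrt d)$-close realization in $\R^d$.
\end{proposition}

\begin{proof}
Doubling creates no $K_{d+2}-K_3$. We follow the proof of Theorem~\ref{local} with $\Delta=d+1$ and $s=3$, noting that the models are not used before Step~4. Clusters have at most $d+2$ vertices, so by Lemma~\ref{matching} those without a $K_{d+1}$ have models. They are treated as before.

Suppose that $D_i$ contains a clique $Q$ of size $d+1$. Then $U_i\subseteq Q$, as there is no $K_{d+2}$. Choose $w_i\in R_i$, to be placed at the very end. It has exactly one neighbour $y$ outside $Q$. We use a model of $D_i-w_i$ in which $Q-w_i$ is an orthogonal basis, and we ensure that
\begin{equation}\label{affine}
y=\tfrac13(2x_1+2x_2-x_3)\quad\text{for some distinct }x_1,x_2,x_3\in Q-w_i.
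\end{equation}

\textbf{Case 1:} $D_i=Q\cup\{y\}$. Since there is no $K_{d+2}-K_3$, the vertex $y$ has three non-neighbours $x_1,x_2,x_3$ in $Q$. Define its position in the model by \eqref{affine}. These four vertices lie in the core, so Step~4 preserves the relation.

\textbf{Case 2:} $D_i=Q$. Then $e_i=1$, so $y\in Y_i$. Let $B$ be the piece containing $y$. In Step~5 choose the basis $X(i,B)$ of $F$ so that $y$ has coordinates $(\frac23,\frac23,-\frac13,0,\dots,0)$, and rotate it generically within $F$ about $y$. As $\dim F\ge3$ and no basis vector is $\pm y$, this avoids all placed points.

\smallskip
In both cases $e_i<s$. In Step~6 we place the two vertices of $R_i-w_i$ in the plane orthogonal to $D_i\setminus R_i$. Rotating them moves the sum $\sigma_i$ of $Q-w_i$ along a circle, so we may take the $\sigma_i$ to be distinct. Now all vertices other than the $w_i$ are on $\Sph^{d-1}$, and these include all neighbours of the $w_i$. By \eqref{affine} and Lemma~\ref{apex} we can place $w_i$ at $t\sigma_i$, where $t=(1+\sqrt{d+1})/d\le2/\sqrt d$.
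\end{proof}

Copies of $K_{d+2}-K_3$ will be removed by induction. We fix a sufficiently small constant $\gamma>0$, take $d$ large in terms of $\gamma$, and prepare two configurations of $d+2$ points.

Take a regular unit simplex with $d-1$ vertices, centred at the origin of $\R^{d-2}$. Its vertices are at distance $1$ from all points of the circle of squared radius $\frac{d}{2(d-1)}$ about the origin in the orthogonal plane. Add three distinct points $a,b,c$ of this circle. In the \emph{first configuration} $|a-b|=|b-c|=1$. In the \emph{second configuration} $|b-c|=1$ and $a$ is the midpoint of the longer arc $bc$. They realize $K_{d+2}-ac$ and $K_{d+2}-ab-ac$, respectively.

Let $\nu$ be the unit vector in the direction of the sum of $\lfloor(d-1)/2\rfloor$ vertices of the simplex. Its inner product with each of the $d+2$ points is $O(d^{-1/2})$. Translate both configurations by $\sqrt{\gamma/2}\,\nu$. Up to errors that tend to $0$ uniformly as $d\to\infty$, all squared norms are now $\frac12+\frac\gamma2$, and points at distance $1$ have inner product $\frac\gamma2$. The remaining inner products are $-\frac12+\frac\gamma2$ in the first configuration and $-\frac1{2\sqrt2}+\frac\gamma2$ in the second. In particular both configurations are $\gamma$-close.

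Call points $y,y'$ \emph{separated} if $|y\cdot y'|\le\frac34|y||y'|$. Any two points of the second configuration are separated, and so are adjacent vertices in any $\gamma$-close realization.

For a set $D$ of $d+2$ vertices of $G$, let $H_D$ be the complement of $G[D]$. Call $D$ \emph{loose} if $H_D$ has one, two or three edges and maximum degree at most $2$. If $G$ has maximum degree at most $d+1$, then each $u\in D$ has at most $\deg_{H_D}(u)$ neighbours outside $D$.

\begin{lemma}\label{extend}
Let $D$ be a loose set in a graph $G$ of maximum degree at most $d+1$. Suppose that $G-D$ has a $\gamma$-close realization in $\R^d$ in which any two vertices with a common neighbour in $D$ are separated. Then it extends to a $\gamma$-close realization of $G$.
\end{lemma}

\begin{proof}
Realize $G[D]$ as the first configuration, with points $p_u$. The Gram matrix of any at most seven of these points has least eigenvalue at least $c_0\gamma$, where $c_0>0$ is absolute. Indeed, as $d\to\infty$ its quadratic form tends to
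\[\frac12(\lambda_a-\lambda_c)^2+\frac12\sum_{u\ne a,c}\lambda_u^2+\frac\gamma2\Bigl(\sum_u\lambda_u\Bigr)^2,\]
where $\lambda_u=0$ for the points not chosen. This is at least $\gamma$ times the positive definite form obtained by putting $\gamma=1$.

Let $A$ be the set of non-isolated vertices of $H_D$, and let $F$ be the span of the outside neighbours of $D$. Then $|A|\le6$ and $\dim F\le6$. For $u\in A$ let $\alpha_u\in F$ be the shortest vector with
\[\alpha_u\cdot y=\tfrac12(|p_u|^2+|y|^2-1)\quad\text{for all }y\in N(u)\setminus D.\]
There are at most two such $y$, and if there are two then they are separated. The right-hand sides are at most $\gamma$ in absolute value. So $\alpha_u$ exists and $|\alpha_u|=O(\gamma)$. Since $\gamma$ is small, the matrix $(p_u\cdot p_v-\alpha_u\cdot\alpha_v)_{u,v\in A}$ is positive definite. It is therefore the Gram matrix of non-zero vectors $f_u\in F^\perp$.

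The points $q_u=\alpha_u+f_u$, $u\in A$, have the same Gram matrix as the $p_u$, and $|q_u-y|=1$ for all $y\in N(u)\setminus D$. Move the configuration by an orthogonal map that takes $p_u$ to $q_u$ for all $u\in A$. All edges now have length $1$, and it remains to make the points distinct. By the eigenvalue bound, no vertex of $D\setminus A$ lies in $\Span\{q_u:u\in A\}$. After a generic rotation of $D$ fixing this span, no vertex of $D$ lies in $F$. A generic rotation of $D$ fixing $F$ then moves $D$ off the vertices of $G-D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
The graph $K_{d+2}$ is not realizable in $\R^d$, and $K_{d+1}$ is not realizable on $\Sph^{d-1}$. Nor is $K_{d+2}-K_3$, since only two points of $\Sph^{d-1}$ are orthogonal to a given $K_{d-1}$. The spherical statement now follows from Theorem~\ref{local} and Lemma~\ref{matching}.

For the Euclidean statement, we show by induction on the number of vertices that a $K_{d+2}$-free graph $G$ of maximum degree at most $d+1$ has a $\gamma$-close realization. If $G$ has no loose set, then it has no $K_{d+2}-K_3$, and Proposition~\ref{close} applies. Otherwise choose a loose set $D$ for which the number $j$ of vertices of degree $2$ in $H_D$ is least. For each $u\in D$ with two outside neighbours, join these neighbours in $G-D$. This adds at most $j$ edges, and the resulting graph $G'$ has maximum degree at most $d+1$. If $G'$ has no $K_{d+2}$, we apply induction to $G'$ and then Lemma~\ref{extend}.

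Suppose that $D'$ induces a $K_{d+2}$ in $G'$. Then $H_{D'}$, taken in $G$, has at least one edge, and all its edges were added. If it had at most two edges or were a matching, $D'$ would be a loose set contradicting the choice of $D$. So $H_{D'}$ has three edges, two of which share a vertex. Hence $j=3$, the edges of $H_D$ form a triangle, and all outside neighbours of $D$ lie in $D'$. Each $y\in D'$ has $d+1-\deg_{H_{D'}}(y)$ neighbours in $D'$ and at least $\deg_{H_{D'}}(y)$ in $D$, so $D'$ is a component of $G-D$. Realize $G-D-D'$ by induction, and $G[D']$ as a generically rotated copy of the second configuration. Lemma~\ref{extend} applies again.
\end{proof}

\section{Number of edges}

As in \cite{FKS20}, we start by deleting vertices of small degree.

\begin{proof}[Proof of Theorem~\ref{edges}]
Let $G$ have at most $\binom{d+3}2-7$ edges and no $K_{d+2}$. Repeatedly delete vertices of degree at most $d-2$, and let $H$ be the graph that remains, with $d+j$ vertices. If $H$ is realizable on $\Sph^{d-1}$, then so is $G$, by Lemma~\ref{greedy}. By Lemma~\ref{matching} we may therefore assume that $j\ge1$ and that $\overline H$ has no matching with $j$ edges.

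As $H$ has minimum degree at least $d-1$, we have $(d+j)(d-1)\le d^2+5d-8$, so $j\le5$. Also $\overline H$ has maximum degree at most $j$. By Vizing's theorem it is a union of $j+1$ matchings, so it has at most $j^2-1$ edges. On the other hand, $\overline H$ has at least $d+10\ge16$ edges if $j=4$, and at least $2d+14\ge26$ if $j=5$. Hence $j\le3$. Call an edge of $G$ \emph{extra} if it is not in $H$.

\smallskip
\textbf{Case 1:} $j=3$. Now $\overline H$ has at least $7$ edges. By the Tutte--Berge formula there is a vertex set $S$ with $|S|+\sum_C\lfloor|C|/2\rfloor\le2$, where $C$ runs over the components of $\overline H-S$. Each vertex of $S$ is on at most $3$ edges of $\overline H$, and a component with $|C|\le4$ has at most $3\lfloor|C|/2\rfloor$ edges. So some component has $5$ vertices, and it contains all edges of $\overline H$. By the degree bound there are exactly $7$ of them. These five vertices induce in $H$ three edges and no isolated vertex, that is, an edge and a disjoint path with two edges. Place them on a great circle, and the other $d-2$ vertices as an orthogonal basis of its orthogonal complement. This realizes $H$, and hence $G$, on $\Sph^{d-1}$.

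\smallskip
\textbf{Case 2:} $j=2$. Now $\overline H$ has between $1$ and $3$ edges, so there are at most $d-2$ extra edges. Let $ab$ be an edge of $\overline H$. Place $K=V(H)\setminus\{a,b\}$ on $\Sph^{d-1}$ as an orthogonal basis, and $a$ and $b$ at the two points given by Lemma~\ref{apex}. If no extra edge meets $\{a,b\}$, then Lemma~\ref{greedy} places the deleted vertices on $\Sph^{d-1}$.

Otherwise, let $m$ be the number of edges of $G-V(H)$. At most $d-3-m$ extra edges meet $K$, so the set $K'$ of vertices of $K$ on no extra edge has size at least $m+3$. Every point of the circumsphere of $K'$, taken in its affine hull, is at distance $1$ from all vertices of $H-K'$. Each component of $G-V(H)$ has at most $m+1$ vertices. Place it on vertices of a copy of the simplex $K'$, rotated generically within this sphere.

\smallskip
\textbf{Case 3:} $j=1$. Now $H=K_{d+1}$, there are at most $2d-4$ extra edges, and each deleted vertex has at most $d-2$ neighbours in $H$. If some $w\in V(H)$ is on no extra edge, realize $G-w$ on $\Sph^{d-1}$ by Lemma~\ref{greedy} and add $w$ by Lemma~\ref{apex}.

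Otherwise some $w\in V(H)$ has exactly one neighbour $y$ outside $H$. If some deleted vertex has $d-2$ neighbours in $H$, we choose $w$ so that $y$ is this vertex. This is possible, as otherwise there would be at least $2(d-2)+3$ extra edges. Place $H-w$ on $\Sph^{d-1}$ as an orthogonal basis, and $y$ at $\frac13(2x_1+2x_2-x_3)$, where $x_1,x_2,x_3\in V(H)$ are non-neighbours of $y$.

Every non-empty set $A$ of deleted vertices other than $y$ contains a vertex with at most $d-2$ neighbours in $A\cup V(H)\cup\{y\}$. Suppose not. If $|A|\ge2$, then two vertices of $A$ cover at least $2d-3$ extra edges. If $A=\{z\}$, then $z$ is adjacent to $y$ and has $d-2$ neighbours in $H$. Then $y$ also has $d-2$ neighbours in $H$, which again gives $2d-3$ extra edges. Both are impossible. So Lemma~\ref{greedy} places the remaining deleted vertices in a suitable order, and Lemma~\ref{apex} places $w$.
\end{proof}

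The example that shows sharpness is a complete multipartite graph, so its dimension is known from the work of Maehara \cite{Mae88}. We include the short argument.

\begin{proposition}\label{sharp}
For $d\ge4$, the join of $K_{d-3}$ and $K_{3,3}$ has maximum degree $d+2$, has $\binom{d+3}2-6$ edges and contains no $K_{d+2}$, but it is not realizable in $\R^d$.
\end{proposition}

\begin{proof}
Only the last assertion needs proof. In a realization, $K_{3,3}$ would lie on a sphere of squared radius $\frac{d-2}{2(d-3)}$ in a $4$-dimensional affine subspace, and its two parts would span orthogonal planes. The points of this subspace that are equidistant from one part form a plane, which contains the other part and the centre of the sphere. So both planes pass through the centre, and the edges of $K_{3,3}$ have squared length $\frac{d-2}{d-3}\ne1$.
\end{proof}

\section{Additional questions}

The graph $K_{3,3}$ shows that the Euclidean part of Theorem~\ref{degree} fails for $d=3$. We know of no counterexample in higher dimensions.

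\begin{problem}
Is every $K_{d+2}$-free graph of maximum degree $d+1$ realizable in $\R^d$, for all $d\ge4$?
\end{problem}

The complete $r$-partite graph $K_{3,\dots,3}$ has spherical dimension $2r=(\Delta+\omega+3)/2$. Together with Theorem~\ref{reed}, this suggests the following analogue of Reed's conjecture \cite{Ree98}.

\begin{problem}
Does every graph with maximum degree $\Delta$ and clique number $\omega$ have spherical dimension at most $\lceil(\Delta+\omega+3)/2\rceil$?
\end{problem}

\end{document}
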